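\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Inv}{\mathbf{I}}
\newcommand{\DR}{\operatorname{D}_R}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Fix}{\mathcal{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Inversion sets and twisted involutions]
{Inversion sets and the recurrence relations for twisted involutions
of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Man has shown that, in a Coxeter group of finite rank, every union of
twisted conjugacy classes of twisted involutions has a rational
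length-generating function, which satisfies recurrence relations over the
parabolic subgroups. His proof computes Lefschetz numbers on a filtration of
the Coxeter complex. We give a short elementary proof of the full theorem. It
rests on one induction on the length of a twisted involution, treats finite
and infinite groups together, and uses only basic properties of inversion sets
and minimal coset representatives.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a Coxeter system $(W,S)$ with $S$ finite, together with an automorphism
$\ast$ of $W$ such that $S^\ast=S$ and $\ast^2=\id$. The elements of
$$
\Inv_{W,\ast}:=\{z\in W:z^\ast=z^{-1}\}
$$
are called \emph{twisted involutions}. They are permuted by the
\emph{twisted conjugations} $z\mapsto x^{-1}zx^\ast$, where $x\in W$.
The \emph{length-generating function} of $X\subseteq W$ is
$X(q):=\sum_{w\in X}q^{\ell(w)}$. If $I\subseteq S$ is $\ast$-stable, we write
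$r_\ast(I)$ for the number of $\ast$-orbits in $I$.

Our purpose is to give an elementary proof of the following theorem of
De Man \cite[Theorem~1.1]{DeMan26}.

\begin{theorem}\label{thm:main}
Suppose that $\cc\subseteq\Inv_{W,\ast}$ is stable under twisted conjugation,
and write $\cc_I:=\cc\cap W_I$. The series $\cc(q)$ is a rational function.
For infinite $W$ it satisfies
\begin{equation}\label{eq:main-infinite}
\boxed{\displaystyle
\sum_{I\subseteq S,\,I=I^\ast}(-1)^{r_\ast(I)}\frac{\cc_I(q)}{W_I(q^2)}=0,}
\end{equation}
that is,
\begin{equation}\label{eq:main-proper}
\boxed{\displaystyle
\frac{\cc(q)}{W(q^2)}
=\sum_{I\subsetneq S,\,I=I^\ast}(-1)^{r_\ast(S\setminus I)-1}
\frac{\cc_I(q)}{W_I(q^2)}.}
\end{equation}
For finite $W$, with longest element of length $N$, it satisfies
\begin{equation}\label{eq:main-finite}
\boxed{\displaystyle
\frac{\cc(q)+(-1)^{r_\ast(S)-1}q^{2N}\cc(-q^{-1})}{W(q^2)}
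=\sum_{I\subsetneq S,\,I=I^\ast}(-1)^{r_\ast(S\setminus I)-1}
\frac{\cc_I(q)}{W_I(q^2)}.}
\end{equation}
\end{theorem}

For the set of reflections, rationality answers a question of Stembridge
(see \cite{Brenti}) and goes back to De Man \cite{DeMan99}. Explicit formulas
were found by Biagioli, Hohlweg and Sasso \cite{BHS} for reflections in affine
groups, and by Hart and Rowley \cite{HR} for involutions in finite groups.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in
\cite{DeMan26}. It attaches to each twisted involution $z$ a signed series
counting the parabolic cosets $R$ with $zR^\ast=R$, and sums these series over
$z\in\cc$. We take this double count from there. The difficulty lies in
evaluating the series of a single $z$, which occupies
\cite[Sections~3--5]{DeMan26}. That evaluation filters the Coxeter complex,
proves a contractibility statement and applies the Hopf trace formula. For
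finite $W$ it also realizes the complex as a sphere and computes the degree of
a map.

We replace all of these steps by one induction. The exponent of $q$ attached
to a fixed coset turns out to depend only on $\ell(z)$ and on the size of the
union of two inversion sets. If we record the union itself rather than its
size, then multiplying cosets by a simple reflection expresses the signed
count for $z$ through signed counts for a shorter twisted involution.

The tools are classical. The induction starts at $z=e$ with the
inclusion--exclusion argument of Solomon \cite{Solomon} and Steinberg
\cite{Steinberg}. Passing from $z$ to $szs^\ast$ or $sz$ is the usual way to
shorten a twisted involution (see Richardson and Springer \cite{RS}), and
Lusztig \cite[1.10]{Lusztig} uses it to evaluate a different series, defined
by a Hecke algebra module. Our treatment of the case $sz=zs^\ast$ is analogous
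to deletion and restriction for hyperplane arrangements \cite{Zaslavsky}.

Section~\ref{sec:prelim} collects the facts about inversion sets and cosets
that we need. The induction is carried out in Section~\ref{sec:fixed}, and
Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:recurrence}.
No result of \cite{DeMan26} is assumed.

\section{Preliminaries on Coxeter groups}\label{sec:prelim}

The facts stated before Lemma~\ref{lem:coset} are standard; see
\cite[Sections~1.3, 1.4, 2.3 and 2.4]{BB}. They are the only results that we
use without proof.

Let $T:=\{wsw^{-1}:w\in W,\ s\in S\}$ be the set of reflections. The
\emph{left inversion set} of $w\in W$ is
$$
L(w):=\{t\in T:\ell(tw)<\ell(w)\}.
$$
It has $\ell(w)$ elements, and $L(s)=\{s\}$ for $s\in S$. With $\sd$ denoting
symmetric difference, we have the \emph{cocycle identity} (see also
\cite{Dyer})
\begin{equation}\label{eq:cocycle}
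L(uv)=L(u)\sd uL(v)u^{-1},\qquad u,v\in W.
\end{equation}
Since $\ast$ preserves lengths, $L(w^\ast)=L(w)^\ast$.

Put $\DR(w):=\{s\in S:\ell(ws)<\ell(w)\}=S\cap L(w^{-1})$. We have $\DR(w)=S$
if and only if $W$ is finite and $w$ is its longest element $w_0$. In that
case $w_0^\ast=w_0$ and $L(w_0)=T$, so $|T|=N$. If $W$ is infinite, then so is
$T$.

For $I\subseteq S$, put $W_I:=\langle I\rangle$ and
$W^I:=\{x\in W:\DR(x)\cap I=\varnothing\}$. Then $W_I\cap S=I$, the pair
$(W_I,I)$ is a Coxeter system with length function $\ell|_{W_I}$, and
$L(h)\subseteq W_I$ for $h\in W_I$. By a \emph{coset} we always mean a left
coset $R$ of some $W_I$, where $I=S$ is allowed, and we call $I$ its
\emph{type}. There is exactly one $x\in W^I$ with $R=xW_I$, and
\begin{equation}\label{eq:additive}
\ell(xh)=\ell(x)+\ell(h),\qquad x\in W^I,\ h\in W_I.
\end{equation}
In particular $W(q)=W^I(q)W_I(q)$. Whenever we write a coset as $xW_I$, it is
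understood that $x\in W^I$, and we define
$$
L(xW_I):=L(x).
$$

The following is a form of Deodhar's lemma (see \cite[Lemma~2.1.2]{GP}).

\begin{lemma}\label{lem:coset}
Let $R$ be a coset and let $s\in S$.
\begin{enumerate}
\item[(i)] If $sR\ne R$, then $L(sR)=sL(R)s\sd\{s\}$.
\item[(ii)] If $sR=R$, then $L(sR)=sL(R)s$ and $s\notin L(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=xW_I$ and $s':=x^{-1}sx$. By \eqref{eq:cocycle} we have
$L((sx)^{-1})=L(x^{-1})\sd\{s'\}$, so $sx\in W^I$ unless $s'\in I$.

If $sR\ne R$, then $s'\notin I$, and so $L(sR)=L(sx)=\{s\}\sd sL(x)s$.

If $sR=R$, then $sx\in R\setminus\{x\}$, so $sx\notin W^I$ and $s'\in I$.
Thus $sx=xs'$ is longer than $x$, which means that $s\notin L(x)$. Expanding
$L(sx)=L(xs')$ by \eqref{eq:cocycle} gives
$\{s\}\sd sL(x)s=L(x)\sd\{s\}$, and hence $sL(x)s=L(x)$.
\end{proof}

\section{Cosets fixed by a twisted involution}\label{sec:fixed}

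For $z\in\Inv_{W,\ast}$, let $\Fix(z)$ be the set of cosets $R$ with
$zR^\ast=R$. Explicitly,
\begin{equation}\label{eq:fixed}
xW_I\in\Fix(z)\quad\Longleftrightarrow\quad
I=I^\ast\text{ and }zx^\ast=xh\text{ for some }h\in W_I.
\end{equation}
We give such a coset the sign $\varepsilon(xW_I):=(-1)^{r_\ast(I)}$.
For $s\in S$ we have $(szs^\ast)(sR)^\ast=szR^\ast$, so
\begin{equation}\label{eq:transport}
R\mapsto sR\quad\text{is a sign-preserving bijection}\quad
\Fix(z)\to\Fix(szs^\ast).
\end{equation}

For a finite set $A\subseteq T$, define
$$
\Fix(z,A):=\{R\in\Fix(z):L(R)\cup L(z)=A\},\qquad
c(z,A):=\sum_{R\in\Fix(z,A)}\varepsilon(R).
$$
The sum is finite, because $xW_I\in\Fix(z,A)$ forces $\ell(x)\le|A|$.

\begin{proposition}\label{prop:count}
For every $z\in\Inv_{W,\ast}$ and every finite $A\subseteq T$,
$$
c(z,A)=\begin{cases}
(-1)^{\ell(z)},&\text{if }A=T,\\
0,&\text{otherwise}.
\end{cases}
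$$
\end{proposition}

\begin{proof}
We use induction on $\ell(z)$, for all $A$ at once.

Let $z=e$. A coset is determined by its type and its shortest element, so
$xW_I\in\Fix(e)$ if and only if $I=I^\ast$ and $x=x^\ast$. Hence
$$
c(e,A)=\sum_{\substack{x=x^\ast\\L(x)=A}}\
\sum_{\substack{I\subseteq S\setminus\DR(x)\\I=I^\ast}}(-1)^{r_\ast(I)}.
$$
The inner sum runs over all unions of orbits in the $\ast$-stable set
$S\setminus\DR(x)$. It is $1$ if this set is empty, that is, if $W$ is finite
and $x=w_0$, and it is $0$ otherwise. This proves the claim for $z=e$, since
$L(w_0)=T$ when $W$ is finite and $A\ne T$ when $W$ is infinite.

Now let $z\ne e$. We may assume that $L(z)\subseteq A$, since otherwise
$\Fix(z,A)=\varnothing$ and $A\ne T$. Choose $s\in S\cap L(z)$ and put
$t:=zs^\ast z^{-1}$. The element $tz=zs^\ast$ is the inverse of $(sz)^\ast$,
so it is shorter than $z$. Thus $t\in L(z)$, and \eqref{eq:cocycle} gives
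\begin{equation}\label{eq:shorten}
L(zs^\ast)=L(z)\setminus\{t\}.
\end{equation}

\smallskip
\emph{Case 1: $t\ne s$.} Let $y:=szs^\ast\in\Inv_{W,\ast}$. By
\eqref{eq:cocycle} and \eqref{eq:shorten} we have
$L(y)=s\bigl(L(z)\setminus\{s,t\}\bigr)s$, so $\ell(y)=\ell(z)-2$.
For every coset $R$, the sets $sL(R)s$ and $L(sR)$ agree outside $\{s\}$ by
Lemma~\ref{lem:coset}. Therefore
$$
s\bigl(L(R)\cup L(z)\bigr)s=\bigl(L(sR)\cup L(y)\bigr)\cup\{s,sts\}.
$$
Together with \eqref{eq:transport}, this gives
$$
c(z,A)=\sum_{B\,:\,B\cup\{s,sts\}=sAs}c(y,B).
$$
By induction, only a term with $B=T$ can be nonzero. Such a term is present
exactly when $A=T$, and its value is $(-1)^{\ell(y)}=(-1)^{\ell(z)}$.

\smallskip
\emph{Case 2: $t=s$.} Let $y:=sz=zs^\ast$. Then
$y^\ast=s^\ast z^{-1}=y^{-1}$, $\ell(y)=\ell(z)-1$ and $sys^\ast=y$.
From \eqref{eq:shorten} and $L(z)=L(sy)=\{s\}\sd sL(y)s$ we get
\begin{equation}\label{eq:Ly}
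L(y)=L(z)\setminus\{s\}=sL(y)s.
\end{equation}
We first show that
\begin{equation}\label{eq:restrict}
\Fix(z)=\{R\in\Fix(y):sR=R\}.
\end{equation}
As $y=sz$, it is enough to check that $sR=R$ for every $R=xW_I\in\Fix(z)$.
Write $xh=zx^\ast$ with $h\in W_I$ and apply \eqref{eq:cocycle} to both sides:
$$
L(x)\sd xL(h)x^{-1}=L(z)\sd zL(x)^\ast z^{-1}.
$$
The reflection $s=zs^\ast z^{-1}$ lies in both or neither of $L(x)$ and
$zL(x)^\ast z^{-1}$, and it lies in $L(z)$. Hence
$s\in xL(h)x^{-1}\subseteq xW_Ix^{-1}$, which proves \eqref{eq:restrict}.

Now split $\Fix(y,A\setminus\{s\})$ into the cosets that $s$ fixes and the
cosets that $s$ moves. If $sR=R$, then $s\notin L(R)\cup L(y)$ by
Lemma~\ref{lem:coset}(ii). So by \eqref{eq:Ly} and \eqref{eq:restrict} the
first part is exactly $\Fix(z,A)$. If $sR\ne R$, then
Lemma~\ref{lem:coset}(i) and \eqref{eq:Ly} give
$$
L(sR)\cup L(y)=s\bigl(L(R)\cup L(y)\bigr)s\sd\{s\}.
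$$
So by \eqref{eq:transport}, applied to $y=sys^\ast$, multiplication by $s$
maps the second part bijectively onto the set of cosets in $\Fix(y,sAs)$ that
$s$ moves. This set is all of $\Fix(y,sAs)$, by Lemma~\ref{lem:coset}(ii) and
because $s\in sAs\setminus L(y)$. Adding up signs, we obtain
$$
c(y,A\setminus\{s\})=c(z,A)+c(y,sAs).
$$
The left side vanishes by induction, since $A\setminus\{s\}\ne T$. Thus
$c(z,A)=-c(y,sAs)$, which by induction is $(-1)^{\ell(z)}$ if $A=T$ and $0$
otherwise.
\end{proof}

\begin{example}
Let $W$ be of type $A_2$ with $S=\{a,b\}$, and take $\ast=\id$ and $z=a$. The
cosets in $\Fix(a)$ are $W$, $W_{\{a\}}$ and $baW_{\{b\}}$. Their signs are
$+1$, $-1$, $-1$ and their inversion sets are $\varnothing$, $\varnothing$,
$\{b,bab\}$. The first two cancel in $c(a,\{a\})$, and the third gives
$c(a,T)=-1$.
\end{example}

\section{The recurrence relations}\label{sec:recurrence}

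It remains to convert inversion sets into lengths and to sum over $\cc$.

\begin{lemma}\label{lem:weight}
If $xW_I\in\Fix(z,A)$ and $h=x^{-1}zx^\ast$, then
$2\ell(x)+\ell(h)=2|A|-\ell(z)$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:cocycle} to $x=z\cdot z^{-1}x$ shows that
$|L(x)\sd L(z)|=\ell(z^{-1}x)$. Since $z^{-1}x=(zx^\ast)^\ast=(xh)^\ast$ and
$h\in W_I$, this number is $\ell(x)+\ell(h)$ by \eqref{eq:additive}. Hence
\[
2|A|=|L(x)|+|L(z)|+|L(x)\sd L(z)|=\ell(z)+2\ell(x)+\ell(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the triples $(I,x,h)$ with $I=I^\ast\subseteq S$, $x\in W^I$ and
$h\in\cc_I$. Since $\cc$ is stable under twisted conjugation,
\eqref{eq:fixed} shows that
$$
(I,x,h)\longmapsto(z,R):=\bigl(xh(x^\ast)^{-1},\,xW_I\bigr)
$$
is a bijection onto the set of pairs with $z\in\cc$ and $R\in\Fix(z)$. Only
finitely many triples have a given value of $2\ell(x)+\ell(h)$, so we may
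group them by $z$ and by $A=L(R)\cup L(z)$. Lemma~\ref{lem:weight} and
Proposition~\ref{prop:count} then give
\begin{align*}
W(q^2)\sum_{I\subseteq S,\,I=I^\ast}(-1)^{r_\ast(I)}\frac{\cc_I(q)}{W_I(q^2)}
&=\sum_{(I,x,h)}(-1)^{r_\ast(I)}q^{2\ell(x)+\ell(h)}\\
&=\sum_{z\in\cc}\ \sum_{\substack{A\subseteq T\\A\text{ finite}}}
  c(z,A)\,q^{2|A|-\ell(z)}\\
&=\begin{cases}
0,&\text{if $W$ is infinite},\\
q^{2N}\cc(-q^{-1}),&\text{if $W$ is finite}.
\end{cases}
\end{align*}
The infinite case is \eqref{eq:main-infinite}. Multiplying by
$(-1)^{r_\ast(S)-1}/W(q^2)$ and moving the term $I=S$ to the other side gives
\eqref{eq:main-proper} and \eqref{eq:main-finite}, because
$r_\ast(S)=r_\ast(I)+r_\ast(S\setminus I)$.

Finally, $\cc(q)/W(q^2)$ is rational by induction on $|S|$. Indeed, for finite
$W$ it is a quotient of polynomials. For infinite $W$ we use
\eqref{eq:main-proper}, in which each $\cc_I\subseteq\Inv_{W_I,\ast}$ is stable
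under twisted conjugation by $W_I$. The special case $\ast=\id$, $\cc=\{e\}$
shows that $W(q^2)$ is rational, and therefore so is $\cc(q)$.
\end{proof}

\begin{remark}
The same proof gives the theorem with unequal parameters. Take indeterminates
$q_t$ for $t\in T$, identified whenever two reflections are conjugate or are
exchanged by $\ast$. Put $q_A:=\prod_{t\in A}q_t$ and $q_w:=q_{L(w)}$. Then
$q_{w^\ast}=q_w$, and $q_{xh}=q_xq_h$ in the situation of \eqref{eq:additive},
so the proof of Lemma~\ref{lem:weight} gives $q_x^2q_h=q_A^2/q_z$. Hence
Theorem~\ref{thm:main} holds with $q^{\ell(w)}$ replaced by $q_w$ and $q^{2N}$
by $q_{w_0}^2$, where the substitutions $q\mapsto q^2$ and $q\mapsto-q^{-1}$
are made in every variable.
\end{remark}

\end{document}
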